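\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\req}{\rho_{\rm eq}}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\par\medskip}
\newcommand{\subs}[1]{\medskip\noindent{\it #1}\par\smallskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf COSMOLOGICAL LIMITS ON THE $Z-Z'$ MIXING AND THE GAUGE BOSON MASSES\\
IN THE 331 MODEL WITH RIGHT-HANDED NEUTRINOS}\\[0.8cm]
Abstract
\end{center}
The light right-handed neutrinos of the $SU(3)_L\otimes U(1)_N$ model are
produced in the early Universe by $Z$ decay, through the mixing angle $\phi$,
and by exchange of the gauge bosons $X^0$ and $Y^\pm$. We assume a standard
thermal history below a temperature $T_0$ and use $\Delta\Neff<0.107$. In the
usual two-temperature approximation, $Z$ decay gives $|\phi|<1.8\times10^{-7}$
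for $T_0=23$ GeV, independently of the Higgs vacuum. For $T_0=100$ GeV, $X$ and
$Y$ exchange gives $M_{Z^2}>280$ TeV, $M_{X,Y}>230$ TeV and
$-3.9\times10^{-8}<\phi<7.2\times10^{-8}$. Without that approximation, we prove
from the Boltzmann equation that $M_{Z^2}>100$ TeV and
$|\phi|<5.6\times10^{-7}$ for arbitrary neutrino momentum distributions. None of
the limits depends on the quark mixing. Earlier limits with this property are
4--5 TeV and $|\phi|\lesssim10^{-4}$.

\medskip
PACS number(s): 12.60.Cn, 14.70.Pw, 14.60.St, 98.80.Cq

\sect{I. Introduction}

A right-handed neutrino added to the Standard Model (SM) has no gauge
interaction. If it is light, the early Universe produces almost none of it. This
changes when the electroweak group is enlarged so that $\nu_R$ shares a multiplet
with the ordinary leptons.

The $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$ model with right-handed
neutrinos~\cite{model} is of this kind. Long~\cite{long} found its exact neutral
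eigenstates $Z^1$ and $Z^2$. He obtained $-0.0021\le\phi\le0.000132$ from $Z$
decay and $M_{Z^2}\gtrsim300$ GeV from neutrino scattering. The invisible $Z$
width later gave $-3.979\times10^{-3}<\phi<1.309\times10^{-4}$~\cite{cogollo}.
LHC dilepton searches now require $M_{Z^2}$ above 4--5 TeV~\cite{alves,five},
and hence $|\phi|\lesssim(2-4)\times10^{-4}$. Meson mixing can give much stronger
limits, but only for particular choices of the unknown quark
rotations~\cite{fcnc}.

The use of the cosmic radiation density to limit interactions of $\nu_R$ goes
back to Ref.~\cite{sos}. It has been applied to $U(1)'$ models~\cite{uone,hl} and
to effective operators~\cite{lrx,eft}. For a generic $Z'$, Yeh et al.~\cite{yeh}
recently estimated a scale of 350 TeV by requiring decoupling above the top mass.
For the 331 model the closest work is that of Oliveira et al.~\cite{oliveira},
who kept only $Z'$ exchange and found $M_{Z^2}>4.4$ TeV. Since then the limit on
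extra radiation has become~\cite{gh}
\begin{equation}
\Delta\Neff<0.107\qquad(95\%\ {\rm C.L.}).
\label{data}
\end{equation}

Here we turn Eq.~(\ref{data}) into limits on $\phi$, $M_{Z^2}$, $M_X$ and $M_Y$.
Three ingredients go beyond the earlier studies of this model. The first is the
decay $Z^1\to\nu_R\bar\nu_R$ in the plasma, which constrains $\phi$ directly. The
second is $X$ and $Y$ exchange, which dominates the annihilation rate and cannot
be cancelled by neutral currents. The third is an entropy inequality, which gives
a limit without the customary assumption of a thermal $\nu_R$ spectrum.

Sections II and III fix the field content and the gauge boson spectrum. Section
IV gives the interactions of $\nu_R$. The limits are derived in Sec.~V, and
Sec.~VI describes their scope.

\sect{II. The model and its neutrino masses}

With $Q=T_3+Y$ and $Y=N-T_8/\sqrt3$, the leptons are
\begin{equation}
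\psi^a_L=(\nu^a_L,\ e^a_L,\ N_a)^T\sim(1,3,-1/3),\qquad e^a_R\sim(1,1,-1),
\end{equation}
where $a=1,2,3$ and the left-handed field $N_a$ is the conjugate of $\nu_R^a$.
The quark assignments are those of Ref.~\cite{long} and do not enter our limits.
The scalar triplets $\chi,\eta\sim(1,3,-1/3)$ and $\rho\sim(1,3,2/3)$ have vacuum
expectation values (VEVs)
\begin{equation}
\langle\chi\rangle^T=(0,0,\omega)/\sqrt2,\qquad
\langle\rho\rangle^T=(0,u,0)/\sqrt2,\qquad
\langle\eta\rangle^T=(v,0,0)/\sqrt2 .
\end{equation}

The only Yukawa terms for leptons are $\bar\psi_Le_R\rho$ and
$\bar\psi_L\psi_L^c\rho^*$. The second gives Dirac neutrino masses, so the $N_a$
are as light as the active neutrinos, and its coupling is negligible in every
rate below. The resulting spectrum $(0,m,m)$ must be modified to fit oscillation
data, for instance by a sextet with an eV-scale VEV~\cite{oliveira}. Our limits
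apply to such extensions provided the $N_a$ stay light and the added fields are
negligible in the amplitudes of Sec.~IV.

\sect{III. Masses and mixing of the gauge bosons}

Write $s_W,c_W,t_W$ for the sine, cosine and tangent of the weak angle. In the
sign convention of Ref.~\cite{long}, the $Z'$ couples to $g_2Q'$, where
\begin{equation}
g_2=\frac{g\,c_W}{\sqrt{3-4s_W^2}},\qquad Q'=-(\sqrt3\,T_8+t_W^2Y).
\end{equation}
The scalar kinetic terms give $M_Z=M_W/c_W$ and
\begin{gather}
M_X^2=\tfrac14g^2(\omega^2+v^2),\qquad M_Y^2=\tfrac14g^2(\omega^2+u^2),\qquad
M_{Z'}^2=g_2^2\Big[\omega^2+\frac{u^2+(1-2s_W^2)^2v^2}{4c_W^4}\Big],\nonumber\\
M_{ZZ'}^2=\frac{M_Z^2}{\sqrt{3-4s_W^2}}\;\frac{u^2-(1-2s_W^2)v^2}{u^2+v^2}.
\end{gather}
The $\omega^2$ term of $M_{Z'}^2$ contains a factor $c_W^2$, as in
Ref.~\cite{alves}, which is absent in Ref.~\cite{long}. Thus
$M_{X,Y}\simeq0.82\,M_{Z^2}$ rather than $0.72\,M_{Z^2}$.

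The eigenstates are $Z^1=Z\cos\phi-Z'\sin\phi$ and $Z^2=Z\sin\phi+Z'\cos\phi$.
The eigenvalue equation gives $\tan\phi=M_{ZZ'}^2/(M_{Z^2}^2-M_Z^2)$. For every
$u/v$ we therefore have $M_{X,Y}\ge g\omega/2$, $M_{Z^2}\ge g_2\omega$ and
\begin{equation}
-(1-2s_W^2)\ \le\ \sqrt{3-4s_W^2}\;\frac{M_{Z^2}^2-M_Z^2}{M_Z^2}\,\tan\phi\ \le\ 1 .
\label{range}
\end{equation}
We use $M_Z=91.19$ GeV and $s_W^2=0.231$. For the couplings of the heavy bosons
we take $g=0.60$, which lies below the running coupling up to about 3 PeV. This
gives $g_2=0.365$.

\sect{IV. Currents of the right-handed neutrinos}

Since $N_a$ has $T_3=Y=0$ and $Q'=1$, its coupling to $Z^1$ is $-g_2\sin\phi$.
The width into one flavor is
\begin{equation}
\Gamma_1\equiv\Gamma(Z^1\to N_a\bar N_a)=\frac{g_2^2\sin^2\phi}{24\pi}M_Z .
\label{width}
\end{equation}

The $X$ and $Y$ bosons couple with strength $g/\sqrt2$ to
$\bar\nu^a_L\gamma^\mu N_a$ and $\bar e^a_L\gamma^\mu N_a$. Integrating them out
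and making a Fierz transformation gives
\begin{equation}
{\cal L}=-\sum_{a,b}(\bar N_b\gamma^\mu N_a)
\big(C_X\,\bar\nu^a_L\gamma_\mu\nu^b_L+C_Y\,\bar e^a_L\gamma_\mu e^b_L\big),
\qquad C_{X,Y}=\frac{g^2}{2M_{X,Y}^2}.
\label{eff}
\end{equation}
We define $C^2=C_X^2+C_Y^2$, which equals $8/\omega^4$ for $\omega\gg u,v$.

Consider $N_a\bar N_b$ annihilating into a pair of massless left-handed leptons.
An operator of the form (\ref{eff}) with unit coefficient gives an amplitude
${\cal M}_0$ with $|{\cal M}_0|^2=\hat s^2(1+\cos\theta)^2$. Its cross section is
$\hat s/12\pi$.

For $a\ne b$ only Eq.~(\ref{eff}) contributes. For $a=b$ the amplitude into
$\nu_c\bar\nu_c$ is $C_X\delta_{ac}{\cal M}_0+{\cal M}'$. Here ${\cal M}'$ comes
from $Z^1$ and $Z^2$ exchange and does not depend on $c$. Minimizing over
${\cal M}'$,
\begin{equation}
\sum_{c=1}^3|C_X\delta_{ac}{\cal M}_0+{\cal M}'|^2\ge\tfrac23C_X^2|{\cal M}_0|^2 ,
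\end{equation}
and the same holds for charged leptons with $C_Y$. Summing over final states, at
every energy and angle,
\begin{equation}
\sum|{\cal M}_{ab}|^2=C^2|{\cal M}_0|^2\quad(a\ne b),\qquad
\sum|{\cal M}_{aa}|^2\ge\tfrac23C^2|{\cal M}_0|^2 .
\label{floor}
\end{equation}
These relations hold for all $\phi$ and $M_{Z^2}$, and involve no quarks. For one
$N_a$ the coefficients add up to at least $\frac83C^2\simeq21/\omega^4$. By
comparison, $Z'$ exchange alone, summed over all SM fermions, gives
$\sum Q'^2/\omega^4=5.7/\omega^4$. So $X$ and $Y$ exchange, treated as
subdominant in Ref.~\cite{oliveira}, is the larger effect.

We neglect lepton masses, thermal masses and radiative corrections to the rates.
Propagator corrections to Eq.~(\ref{eff}) are at the percent level for masses at
the LHC limit and $T=100$ GeV. They are negligible near the limits found below.

\sect{V. Limits on the mixing angle and on the heavy boson masses}

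\subs{1. Energy balance}

We make three assumptions.
\begin{itemize}
\item[(a)] The $N_a$ have sub-eV masses. They are described by occupation numbers
$f_a(p,t)$, which are equal for particles and antiparticles.
\item[(b)] Below a temperature $T_0$ the Universe contains only the $N_a$ and an
equilibrium SM plasma with zero chemical potentials. There is no other source of
entropy, and the plasma cools monotonically.
\item[(c)] At $T_0$, or at an earlier time from which (b) holds, the $N_a$ are
either absent or thermal and no hotter than the plasma.
\end{itemize}
The plasma has entropy density $s=2\pi^2g_sT^3/45$, where $g_s$ does not increase
with time. Let $g_0$ bound both its entropy and its energy degrees of freedom
below $T_0$. From Ref.~\cite{lattice} we may take $g_0=84$ for $T_0=10$ GeV,
$g_0=88$ for $T_0=23$ GeV, and $g_0=106.75$ for any $T_0$.

Let $\rho_R$ and $s_R$ be the energy and entropy densities of the $N_a$ and
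$\bar N_a$. If $q$ is the heat they receive per unit volume and time, then
\begin{equation}
\dot\rho_R+4H\rho_R=q,\qquad \dot s+3Hs=-\frac qT,\qquad
\dot s_R+3Hs_R=\frac qT+\sigma .
\label{balance}
\end{equation}
By the $H$-theorem, each collision process contributes a non-negative term to the
entropy production $\sigma$. Define
\begin{equation}
n=\frac{21}{4g_s}\ \ge\ n_0=\frac{21}{4g_0},\qquad w=\frac{4\rho_R}{3Ts},\qquad
\req=\frac34nTs=\frac{7\pi^2}{40}T^4 .
\end{equation}
Using $T^3\propto ns$ in Eq.~(\ref{balance}) we find
\begin{equation}
\dot w=\frac{4q}{3Ts}(1+w)-\frac{w\,\dot n}{3n},\qquad
H=-\frac{\dot T}{T}+\frac{\dot n}{3n}-\frac{q}{3Ts}.
\label{wdot}
\end{equation}
The observable is $\Delta\Neff=3w/n$, evaluated at $T\simeq10$ MeV where
$g_s=10.75$~\cite{lrx}. We also need
\begin{equation}
\Delta_0=3\,(10.75/g_0)^{4/3}=0.1935,\quad0.1818,\quad0.14055
\end{equation}
for the three values of $g_0$.

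In this subsection and the next two we use the standard two-temperature
approximation~\cite{hl,lrx}. It gives the $N_a$ a Fermi--Dirac spectrum at
$T_R=xT$, so that $w=nx^4$. Every process then carries heat from the hotter
system to the colder one. Hence $x\le1$, and omitting a process lowers $q$.

Put $\epsilon=w\,n^{1/3}n_0^{-4/3}$. Then $x^4\le\epsilon$, and the final value
of $\epsilon$ is $\Delta\Neff/\Delta_0$. Equation~(\ref{wdot}) gives
\[
\dot\epsilon\ge\frac{4q}{3n_0Ts}\ge\frac q\req,\qquad
H\,dt\ge-\frac{dT}{T}-\frac{n_0}{4}\,d\epsilon .
\]
Also $H\le hT^2$, with $h=1.6602\sqrt{g_0+21/4}/M_{\rm Pl}$ and
$M_{\rm Pl}=1.2209\times10^{19}$ GeV.

Suppose that $q\ge\Gamma(T)\req(1-x^{4k})$ in some range of temperatures, and
that the data require $\epsilon<\bar\epsilon<1$. Then
$d\epsilon/(1-\epsilon^k)\ge(\Gamma/hT^2)\,H\,dt$. Since $n_0<1/15$, integration
over that range gives
\begin{equation}
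\int_0^{\bar\epsilon}\frac{d\epsilon}{1-\epsilon^k}\ >\
\int\frac{\Gamma}{hT^2}\frac{dT}{T}-\frac1{60}\max\frac{\Gamma}{hT^2}.
\label{master}
\end{equation}

\subs{2. $Z$ decay in the plasma}

SM interactions keep the $Z^1$ in equilibrium. Let its momentum be $P$ and its
energy $E$, and let $n_B$ be the Bose function. Decays and inverse decays, summed
over three flavors and three polarizations, transfer
\begin{equation}
q_Z=9\,\Gamma_1M_Z\int\frac{d^3P}{(2\pi)^3}\;\overline{(1-f_1-f_2)}\;
\big[n_B(E/T)-n_B(E/T_R)\big].
\end{equation}
The bar is the average over the neutrino energy, which is uniform on
$[(E-P)/2,(E+P)/2]$. The Fermi function is convex for positive energy, so this
average is at most its average over $[0,E]$, which is below $T/E$. The Pauli
factor is therefore at least $1-2T/E$.

We keep only $z=M_Z/T\ge4$, that is $T\le22.8$ GeV. Using $1/x-1\ge-\ln x$,
\[
n_B(E/T)-n_B(E/T_R)\ge e^{-E/T}-e^{-E/T_R}\ge e^{-E/T}(1-x^4).
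\]
The momentum integral of $e^{-E/T}(1-2T/E)$ is proportional to
$K_2(z)-2K_1(z)/z=K_0(z)$, and we obtain
\begin{equation}
q_Z\ge\frac{9}{2\pi^2}\Gamma_1M_Z^3\,T\,K_0(z)\,(1-x^4).
\end{equation}
So Eq.~(\ref{master}) applies with $k=1$ and
$\Gamma=(180/7\pi^4)\,\Gamma_1z^3K_0(z)$.

Repeated integration by parts gives
\[
\int_z^\infty t^4K_0(t)\,dt\ge(z^4+9z^2)K_1(z)+(3z^3+9z)K_0(z).
\]
With $K_0(4)=0.011160$ and $K_1(4)=0.012483$, this exceeds 7.53 at $z=4$. Also
$z^5K_0(z)<12$, with its maximum near $z=4.5$. For $g_0=88$ we have
$hM_Z^2=1.092\times10^{-14}$ GeV and $\bar\epsilon=0.107/0.1818$. Then
Eq.~(\ref{master}) reads
\[
0.889>0.264\times7.33\;\frac{\Gamma_1}{1.092\times10^{-14}\ {\rm GeV}},
\]
so that $\Gamma_1<5.02\times10^{-15}$ GeV. From Eq.~(\ref{width}) we get
\begin{equation}
g_2|\sin\phi|<6.5\times10^{-8},\qquad |\phi|<1.8\times10^{-7}
\qquad(T_0\ge23\ {\rm GeV}).
\label{phiZ}
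\end{equation}
This uses no relation between $\phi$, $M_{Z^2}$ and the VEVs.

\subs{3. Lepton pair annihilation}

Equation~(\ref{phiZ}) does not limit the masses, because $\phi$ vanishes at
$u^2=(1-2s_W^2)v^2$. For the masses we use Eq.~(\ref{floor}).

According to Table II of Ref.~\cite{lrx}, annihilation through one vector
operator with unit coefficient transfers $0.884\,(8/\pi^5)(T^9-T_R^9)$ to each
neutrino or antineutrino species. The factor 0.884 is the Fermi--Dirac
correction. We have six species, each with summed coefficient at least
$\frac83C^2$. Hence
\begin{equation}
q\ge0.884\,\frac{128}{\pi^5}\,C^2T^9(1-x^9)\ge0.214\,C^2T^5\req\,(1-x^8).
\end{equation}
Equation~(\ref{master}) with $k=2$, applied between $T_0$ and $T_0/5$, gives
\begin{equation}
{\rm artanh}\,\bar\epsilon>0.214\times0.314\;\frac{C^2T_0^3}{h}.
\label{tanh}
\end{equation}
For $g_0=106.75$ we have $h=1.439\times10^{-18}$ GeV$^{-1}$ and
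${\rm artanh}(0.7613)=0.999$. Thus $C^2T_0^3<2.15\times10^{-17}$ GeV$^{-1}$, or
\begin{equation}
\omega>780\ {\rm TeV}\,\Big(\frac{T_0}{100\ {\rm GeV}}\Big)^{3/4},\qquad
M_{Z^2}>280\ {\rm TeV}\,\Big(\frac{T_0}{100\ {\rm GeV}}\Big)^{3/4}.
\label{twoT}
\end{equation}

\subs{4. Arbitrary momentum distributions}

Near the limit (\ref{twoT}) the $N_a$ are only partly thermalized. This is the
regime in which the two-temperature approximation is sensitive to the true
spectrum~\cite{hl}, so we now drop it. We allow arbitrary $f_a(p,t)$ and any
further collisions, including self-scattering and scalar exchange. We keep
Fermi--Dirac statistics and the cooling of the plasma by the $N_a$.

The method is to bound the entropy production by the relative entropy, as is done
in mathematical kinetic theory~\cite{entropy}. We first derive such a bound for
Eq.~(\ref{eff}). We then find a quantity that later collisions cannot decrease,
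and finally integrate.

\medskip\noindent{\it (i) Entropy production.}
Let $y=p/T$, $F=1/(e^y+1)$, $A=F(1-f)$ and $B=f(1-F)$. Keeping only
$N_a(p_1)\bar N_b(p_2)\leftrightarrow\ell(p_3)\bar\ell(p_4)$, we have
\begin{equation}
\sigma\ge\sum_{a,b}\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,K_{ab}\,
(A_1A_2-B_1B_2)\ln\frac{A_1A_2}{B_1B_2}.
\label{sig}
\end{equation}
Here $K_{ab}$ is the annihilation cross section times relative velocity, averaged
over angles with the weight
\[
\Pi=\frac{(1-F_3)(1-F_4)}{(1-F_1)(1-F_2)}.
\]

To bound $\Pi$, put $2m=y_1+y_2=y_3+y_4$ and $\lambda=(y_3-y_4)/2m$. Since
$\cosh\lambda m\le1+\lambda^2(\cosh m-1)$,
\[
(1+e^{-y_3})(1+e^{-y_4})\le(1+e^{-m})^2+\lambda^2(1-e^{-m})^2
\le(1+\lambda^2)(1+e^{-y_1})(1+e^{-y_2}).
\]
So $\Pi\ge1/(1+\lambda^2)$. In the center-of-mass frame, $|\lambda|$ is at most
the modulus of the cosine between ${\bf p}_3$ and the boost axis. For the
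distribution $(1+\cos\theta)^2$, the mean squared cosine with any fixed axis is
at most $2/5$. Jensen's inequality then shows that the mean of $\Pi$ is at least
$5/7$.

The cross section $\hat s/12\pi$ times the velocity $\hat s/2p_1p_2$ averages to
$2p_1p_2/9\pi$ over the initial directions. With Eq.~(\ref{floor}) this gives,
for all $a$ and $b$,
\begin{equation}
K_{ab}\ge\frac57\cdot\frac{2}{9\pi}\cdot\frac23\,C^2p_1p_2
=\frac{20}{189\pi}C^2p_1p_2 .
\end{equation}

Write $\langle j\rangle=\frac13\sum_a\int_0^\infty y^3j_a\,dy$, and define
$U=\langle(\sqrt A-\sqrt B)^2\rangle$ and $V=\langle(\sqrt A+\sqrt B)^2\rangle$.
The inequality $(\mu-\nu)\ln(\mu/\nu)\ge4(\sqrt\mu-\sqrt\nu)^2$ turns
Eq.~(\ref{sig}) into
\begin{equation}
\sigma\ge\frac{20\,C^2T^8}{21\pi^5}
\Big[\langle A\rangle^2+\langle B\rangle^2-2\langle\sqrt{AB}\rangle^2\Big]
\ge\frac{10\,C^2T^8}{21\pi^5}\,UV .
\label{UV}
\end{equation}
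Set $f=\sin^2\alpha$ and $F=\sin^2\beta$. Then
$\sqrt A\mp\sqrt B=\sin(\beta\mp\alpha)$. Since
$|\sin(\beta-\alpha)|+|\sin(\beta+\alpha)|\ge\sin2\beta$, Minkowski's inequality
gives
\[
\sqrt U+\sqrt V\ge\langle4F(1-F)\rangle^{1/2}=\sqrt{18\,\zeta(3)}>4.65 .
\]
Also $V\ge U$. Hence $UV\ge U\max\{U,(4.65-\sqrt U)^2\}$, and the right side
increases with $U$. It follows that
\begin{equation}
UV\ge14.7\,U_*\qquad\mbox{whenever}\quad U_*\le\min\{U,\ 0.66\}.
\label{Ustar}
\end{equation}

Next we relate $U$ to the relative entropy
\[
d=f\ln\frac fF+(1-f)\ln\frac{1-f}{1-F},\qquad
{\cal D}=\frac13\sum_a\int_0^\infty y^2d_a\,dy .
\]
For $f=0$ its value is ${\cal D}_0=7\pi^4/360$. The logarithmic Sobolev
inequality on two points with probabilities $F$ and $1-F$~\cite{dsc} states that,
for any function $j$ whose square has mean one,
\[
{\rm E}[\,j^2\ln j^2]\le\frac{\ln[(1-F)/F]}{1-2F}\,{\rm Var}(j).
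\]
Choose $j^2=f/F$ and $j^2=(1-f)/(1-F)$ on the two points. This gives
$y\sin^2(\beta-\alpha)\ge d\,\tanh(y/2)$.

Let $\tau=\tanh0.3=0.2913$. By concavity, $\tanh(y/2)\ge\tau\min\{1,y/0.6\}$. By
convexity in $f$, we have $d\le\ln(1+e^y)\le\ln2+y/2+y^2/8$. Therefore
\[
\frac U\tau\ge{\cal D}-\int_0^{0.6}y^2\Big(1-\frac y{0.6}\Big)
\Big(\ln2+\frac y2+\frac{y^2}8\Big)dy\ge{\cal D}-0.01605
\ge{\cal D}-0.0085\,{\cal D}_0 .
\]
We may thus take $U_*=\tau(\min\{{\cal D},1.2{\cal D}_0\}-0.0085{\cal D}_0)$ in
Eq.~(\ref{Ustar}).

With $\kappa=s_R/s$, the relative entropy per unit volume is
\begin{equation}
D=\frac{3T^3}{\pi^2}{\cal D}=s\Big(\frac n4+\frac{3w}4-\kappa\Big),
\qquad D_0=\frac{ns}4 .
\end{equation}
Equations~(\ref{UV}) and (\ref{Ustar}) now give
\begin{equation}
\sigma\ge\gamma\,\big(\min\{D,1.2D_0\}-0.0085\,D_0\big),\qquad
\gamma=0.0219\,C^2T^5 .
\label{ineq}
\end{equation}

\medskip\noindent{\it (ii) A quantity that never decreases.}
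Let $\Phi=\ln(1+\kappa)-\frac34\ln(1+w)$. Equation~(\ref{balance}) gives
$d\ln(1+\kappa)/dt=\sigma/(s+s_R)+q/Ts$. On combining this with
Eq.~(\ref{wdot}), the heat flow cancels:
\begin{equation}
\dot\Phi=\frac{\sigma}{s+s_R}+\frac{w}{4(1+w)}\frac{\dot n}{n}\ \ge0 .
\label{Phi}
\end{equation}
A thermal spectrum at temperature $xT$ has $\kappa=r\equiv nx^3$ and $w=rx$. For
it, $\Phi$ takes the value
\[
G(r,n)=\ln(1+r)-\tfrac34\ln(1+r^{4/3}n^{-1/3}),
\]
with
\begin{equation}
\partial_rG=\frac{1-x}{(1+r)(1+rx)},\qquad n\,\partial_nG=\frac{rx}{4(1+rx)} .
\label{G}
\end{equation}
So $G$ rises from zero at $r=0$ to its maximum at $r=n$. Assumption (c) and
Eq.~(\ref{Phi}) then give $\Phi\ge0$ at all times.

For an arbitrary spectrum, the entropy at fixed energy is at most the thermal
one. That is, $\kappa\le\hat r\equiv n^{1/4}w^{3/4}$, and so
$\Phi\le G(\hat r,n)\le G(n,n)$. We can therefore {\it define} $r\in[0,n]$ by
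$G(r,n)=\Phi$, and put $x=(r/n)^{1/3}$. Since $G$ increases on $[0,n]$, we have
$r\le\hat r$, which means $w\ge rx$. Comparing Eqs.~(\ref{Phi}) and (\ref{G}),
\begin{equation}
\partial_rG\;\dot r\ge\frac{\sigma}{s+s_R}.
\label{rdot}
\end{equation}
Thus $r$ never decreases, whatever collisions occur, and this includes the QCD
epoch. Write $r=n_0\xi^3$. At 10 MeV the inequality $w\ge rx$ reads
$\Delta\Neff\ge\Delta_0\xi^4$. Hence at every earlier time as well,
\begin{equation}
\Delta\Neff\ge\Delta_0\,\xi^4(t).
\label{xi}
\end{equation}

\medskip\noindent{\it (iii) Integration.}
Take $T_0\ge50$ GeV and $g_0=106.75$, and consider $T_0/5\le T\le T_0$. In this
range $g_s>82$~\cite{lattice}, so $n<1/15$.

From $\Phi\ge0$ and $\kappa\le\hat r$ we get
$(1+\kappa)^{4/3}\ge1+w\ge1+\kappa^{4/3}n^{-1/3}$, and therefore
\[
(1+1/\kappa)^{4/3}-\kappa^{-4/3}\ge15^{1/3}=2.466 .
\]
The left side decreases with $\kappa$ and equals 2.353 at $\kappa=1/5$. Hence
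\begin{equation}
1+\kappa<1.2,\qquad1+w<1.2^{4/3}.
\label{apriori}
\end{equation}

Let $\delta(x)=1-4x^3+3x^4$. The concavity of the logarithm and Eq.~(\ref{G})
give
\[
\frac{D}{s+s_R}\ge\ln\frac{1+n/4+3w/4}{1+\kappa}\ge G(n,n)-\Phi
=\int_r^n\partial_rG\,dr\ge\frac{n\,\delta(x)}{4(1+n)^2}.
\]
By Eq.~(\ref{apriori}), the last expression is also below $1.2D_0/(s+s_R)$. We
insert this in Eqs.~(\ref{ineq}) and (\ref{rdot}) and use $\partial_rG\le1-x$:
\begin{equation}
\dot r\ge\gamma'\,\frac r4\,\frac{\delta(x)-0.0097}{x^3(1-x)},\qquad
\gamma'=0.0192\,C^2T^5 .
\label{ode}
\end{equation}
The constants include the factor $(1+n)^2<(16/15)^2$.

Equations~(\ref{data}) and (\ref{xi}) require $\xi^4<0.7613$, and hence
$\delta(\xi)>0.0238$. The last fraction in Eq.~(\ref{ode}) is the product of
$(1+x+x^2-3x^3)/x^3$ and $1-0.0097/\delta(x)$. In this range both factors are
positive and decreasing. Since $x\le\xi$, we may replace $x$ by $\xi$, and
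Eq.~(\ref{ode}) becomes
\[
\frac{d}{dt}\,\delta(\xi)\le-\gamma'\,[\delta(\xi)-0.0097].
\]
Initially $\delta\le1$, so
\begin{equation}
\int\gamma'dt<\ln\frac{1-0.0097}{0.0238-0.0097}<4.26 .
\label{depth}
\end{equation}

It remains to bound the integral from below. Let $R$ be the scale factor. The
total entropy $R^3s(1+\kappa)$ does not decrease, so Eq.~(\ref{apriori}) gives
$(RT)^3\ge(R_0T_0)^3/1.2$. In particular $(R_0/R)^3<0.01$ at $T=T_0/5$. The same
equation gives $H\le1.2^{2/3}h_0T^2$, where
$h_0=1.6602\sqrt{g_0}/M_{\rm Pl}=1.405\times10^{-18}$ GeV$^{-1}$. Therefore
\[
\int T^5dt=\int\frac{T^5}{H}\frac{dR}{R}\ge\frac{0.99\,T_0^3}{3\times1.2^{5/3}h_0}
>1.73\times10^{17}\ {\rm GeV}\times T_0^3 .
\]
With Eq.~(\ref{depth}) this gives $C^2T_0^3<1.29\times10^{-15}$ GeV$^{-1}$. We
have shown that assumptions (a)--(c) and Eq.~(\ref{data}) imply, for any momentum
distribution and any $T_0\ge50$ GeV,
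\begin{equation}
\omega>280\ {\rm TeV}\,\Big(\frac{T_0}{100\ {\rm GeV}}\Big)^{3/4},\qquad
M_{Z^2}>100\ {\rm TeV}\,\Big(\frac{T_0}{100\ {\rm GeV}}\Big)^{3/4}.
\label{strict}
\end{equation}

\subs{5. Results}

Table 1 collects the limits. In its last three rows the masses and the range of
$\phi$ follow from the limit on $\omega$ through Sec.~III and Eq.~(\ref{range}).

The input (\ref{data}) depends on the choice of data and of nuclear rates. For
example, Ref.~\cite{akharman} finds $\Neff=3.065^{+0.078}_{-0.076}$. For a
Gaussian restricted to $\Delta\Neff\ge0$, this corresponds to
$\Delta\Neff\lesssim0.17$, which is also the limit from ACT and
Planck~\cite{act}. We therefore include two rows with this weaker input. For
annihilation we then take $T_0=10$ GeV, so that Eq.~(\ref{tanh}) has
$h=1.285\times10^{-18}$ GeV$^{-1}$ and ${\rm artanh}\,\bar\epsilon=1.37$.

\medskip\noindent{\bf TABLE 1}: Lower limits on $\omega$ and on the masses (in
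TeV), and the allowed range of $\phi$. The first four rows use the
two-temperature approximation. The last row does not.
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Process&$\Delta\Neff<$&$T_0$ (GeV)&$\omega$&$M_{X,Y}$&$M_{Z^2}$&$\phi$\\\hline
$Z$ decay&0.107&23&--&--&--&$|\phi|<1.8\times10^{-7}$\\
$Z$ decay&0.17&23&--&--&--&$|\phi|<3.1\times10^{-7}$\\\hline
$X,Y$ exchange&0.107&100&780&230&280&$(-3.9,\ 7.2)\times10^{-8}$\\
$X,Y$ exchange&0.17&10&130&39&47&$(-1.4,\ 2.6)\times10^{-6}$\\\hline
$X,Y$ exchange&0.107&100&280&84&100&$(-3.0,\ 5.6)\times10^{-7}$\\\hline
\end{tabular}
\end{center}

\sect{VI. Discussion}

We have obtained new limits on all four quantities constrained in
Ref.~\cite{long}. For $T_0=100$ GeV, the limit on $M_{Z^2}$ exceeds those of
Refs.~\cite{alves,five,oliveira} by a factor above 50 in the two-temperature
approximation, and by a factor of at least 20 without it. The allowed interval of
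$\phi$ is more than $10^4$ times narrower than those of
Refs.~\cite{long,cogollo}. At $T_0=m_t$, Eq.~(\ref{twoT}) gives about 430 TeV, in
line with the generic estimate of Ref.~\cite{yeh}.

The mass limits do not depend on $u/v$, on the quark rotations, or on the
branching ratios of $Z^2$. They are also insensitive to the neglected
corrections, since a 20\% change in a rate moves them by about 5\%.
Equation~(\ref{strict}) is weaker than Eq.~(\ref{twoT}) mainly because its proof
allows the least favorable spectrum at every instant. We do not claim that its
constant is optimal.

The limits are conditional, and they do not improve the purely laboratory ones.
They fail in extensions that make $\nu_R$ heavy, or if the Universe never reached
$T_0$. They also rely on the absence of late entropy production. An entropy
increase of 23\% after decoupling would bring $\Delta\Neff=0.14$ down to the
limit (\ref{data}). Likewise, $T_0$ must lie below the temperature at which the
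exotic quarks enter the plasma.

Within these conditions, the model with light right-handed neutrinos lies beyond
the 27 TeV reach projected for a 100 TeV collider~\cite{alves}. This already
follows from $\Delta\Neff<0.17$ and $T_0=10$ GeV. A $Z^2$ discovered at such a
machine would therefore point either to heavy right-handed neutrinos or to a
nonstandard thermal history below 10 GeV.

\end{document}
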